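\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\hr}{\hat\rho}

\begin{document}

\begin{center}
\begin{LARGE}
The distribution of the quasispecies\\[2pt]
on the critical curve\\[6pt]
of the Wright--Fisher model
\end{LARGE}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The equilibrium of the Wright--Fisher model on the sharp peak landscape is
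known on either side of a critical curve. We determine it on the curve too.
It is a mixture of the quasispecies and of the disordered state, whose weights
are a logistic function of the population size: the whole transition takes
place while a bounded number of individuals is added to the population.
We compute the critical population size up to an error which tends to zero.
\end{abstract}

\section{Introduction}

In 1971, Eigen~\cite{Eigen} described an infinite population of macromolecules
which replicate with errors. When one sequence, the master sequence, is fitter
than all the others, his equations have two kinds of equilibria. If errors are
frequent, the population spreads over the whole sequence space. If they are
rare, it gathers around the master sequence and forms a quasispecies.
A finite population can moreover lose the master sequence by chance and find it
again later, so its size matters as well. This effect was studied by Nowak and
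Schuster~\cite{NS} for a birth and death chain, and by Cerf~\cite{CerfM} for
the Moran model.

In the Wright--Fisher model there are $m$ chromosomes of length $\ell$ over
$\kappa$ letters, the mutation probability per locus is $q$, and the master
sequence has fitness $\sigma>1$. Suppose that $\ell q\to a$ and
$m/\ell\to\alpha$. Cerf~\cite{CerfWF} found a function $\psi$ such that the
equilibrium concentration of the master sequence vanishes if
$\alpha\psi(a)<\ln\kappa$ and is positive if $\alpha\psi(a)>\ln\kappa$.
Dalmau~\cite{DWF} obtained the concentrations of all the Hamming classes in
these two cases, and later treated class--dependent landscapes~\cite{DCD}.
All these statements exclude the critical curve $\alpha\psi(a)=\ln\kappa$.
They come from comparing the persistence time and the discovery time of the
master sequence, which are estimated up to subexponential factors.
The closest refinement that we know of is due to Berger~\cite{Berger}.
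For the Moran model, he finds the persistence time up to a factor
$\exp O((1+mq)\ln m)$, and he deduces an expansion of the error threshold
in a regime where $m/\ell\to\infty$.

Our purpose is to remove the restriction $\alpha\psi(a)\neq\ln\kappa$ from the
main theorem of~\cite{DWF}. We compute both times up to a factor $1+o(1)$.
This gives the limiting distribution of the Hamming classes with no assumption
on $m/\ell$, as well as the location, the width and the shape of the transition.
At this precision the bounding processes of~\cite{CerfWF,DWF} are not enough.
Indeed, a number of order one of master sequences is created by back mutation
in each generation, and we have to find their exact effect on the persistence time.

The general framework is that of Freidlin and Wentzell~\cite{FW}, and the
decomposition into discovery and persistence comes from~\cite{CerfM,CerfWF}.
Exact prefactors for extinction times are known for birth and death processes,
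see for instance~\cite{CCM}. In physics they are obtained by WKB expansions,
both for populations in continuous time~\cite{AM} and for noisy maps~\cite{RT,DG}.
We borrow from these works the form of the approximations, and the description
of the optimal paths as orbits of a map of the plane. Our treatment of the
variational problem uses standard arguments of Aubry--Mather theory.

The next section contains the statements, and the following ones the proofs.

\section{Main Result}

\subsection{The Wright--Fisher model}

Let $\cA$ be an alphabet with $\kappa\geq2$ letters. A chromosome is an element
of $\cA^\ell$ and a population is an element $\omega$ of $(\cA^\ell)^m$.
The master sequence $w^*\in\cA^\ell$ has fitness $\sigma>1$, and every other
chromosome has fitness $1$. Writing $d_H$ for the Hamming distance, the mutation
matrix is
$$M(v,v')=\Big(\frac q{\kappa-1}\Big)^{d_H(v,v')}(1-q)^{\ell-d_H(v,v')}\,.$$
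Given the population $X_n$, the $m$ members of $X_{n+1}$ are independent.
Each of them picks a parent in $X_n$ with probability proportional to the
fitness, and copies it with errors according to $M$.
The Markov chain $(X_n)_{n\geq0}$ is irreducible and aperiodic, and we call $\mu$
its invariant probability measure. We write $N_k(\omega)$ for the number of
members of $\omega$ at distance $k$ from $w^*$.

\subsection{Main result}

We fix $a\in\,]0,\ln\sigma[\,$, since no quasispecies forms for larger $a$. We set
$$s=\sigma-1\,,\qquad\lambda=\sigma e^{-a}\,,\qquad
\rho^*_k=(\lambda-1)\frac{a^k}{k!}\sum_{i\geq1}\frac{i^k}{\sigma^i}\,,\qquad
\rho=\rho_0^*=\frac{\lambda-1}{s}\,,$$
and, for $x,z,t\in[0,1]$,
$$F(x)=\frac{\lambda x}{1+sx}\,,\qquad
I(t,z)=z\ln\frac zt+(1-z)\ln\frac{1-z}{1-t}\,,\qquad J(x,z)=I(F(x),z)\,.$$
A path is a finite sequence $x_0,\dots,x_l$ in $[0,1]$, and its cost is
$\sum_{n<l}J(x_n,x_{n+1})$. Let $\psi=\psi(a)$ be the infimum of the costs of the
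paths from $\rho$ to $0$. This is the function of~\cite{CerfWF}, because
$\min_\g\big(I(t,\g)+\g I(e^{-a},z/\g)\big)=I(te^{-a},z)$. Finally we put
$$\alpha_c=\frac{\ln\kappa}{\psi(a)}\,,\qquad \hat a=-\ell\ln(1-q)\,.$$
A hat over a symbol means that $a$ is replaced by $\hat a$ in its definition.

\begin{theorem}\label{main}
We suppose that
$$\ell\to+\infty\,,\qquad m\to+\infty\,,\qquad \ell q\to a\in\,]0,\ln\sigma[\,.$$
Let $m_c=m_c(\ell,q)$ be the real number defined by~\eqref{mc} below, and let
$$\varpi=\frac1{1+e^{-\psi(a)(m-m_c)}}\,.$$
For every $K\geq0$ and every continuous function $f$ on $[0,1]^{K+1}$,
$$\int f\Big(\frac{N_0}m,\dots,\frac{N_K}m\Big)\,d\mu
=\varpi f(\rho_0^*,\dots,\rho_K^*)+(1-\varpi)f(0,\dots,0)+o(1)\,.$$
In particular, for every $k\geq0$,
\begin{align*}
\lim_{n\to\infty}E\Big(\frac{N_k(X_n)}m\Big)&=\varpi\rho_k^*+o(1)\,,\\
\lim_{n\to\infty}\operatorname{Var}\Big(\frac{N_k(X_n)}m\Big)
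&=\varpi(1-\varpi)(\rho_k^*)^2+o(1)\,.
\end{align*}
Moreover $\frac12\ln\ell-O(1)\leq\ell\ln\kappa-\psi(\hat a)\,m_c\leq\ln\ell+O(1)$.
\end{theorem}

Since $m_c\sim\alpha_c\ell$, the two cases of~\cite{DWF} correspond to
$\varpi\to0$ and $\varpi\to1$. Their conclusions hold if and only if
$m-m_c\to-\infty$ and $m-m_c\to+\infty$ respectively.

Theorem~\ref{main} comes from an equivalent, valid on and off the critical curve,
of the ratio
$$R=\frac{\mu(N_0\geq1)}{\mu(N_0=0)}\,.$$
Let $V(x)$ be the infimum of the costs of the paths from $\rho$ to the set
$\{x,0\}$, and let $W(z)$ be the infimum of the costs of the paths from $z$ to $0$.
We set
$$S(x,z)=V(x)+J(x,z)+W(z)\,,\qquad
\cI_\alpha(m)=\int_\zeta^1\!\!\int_0^\zeta\Omega_\alpha(x,z)\,
e^{-m\hat S(x,z)}\,dz\,dx\,.$$
Here $\zeta$ is any small enough positive number (see the end of section~\ref{fixed}),
and $\Omega_\alpha$ is a positive continuous function, independent of $\ell,m,q$,
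which is given explicitly in~\eqref{Omega}.
Let $u\in\,]0,1[$ be the solution of $1-u=e^{-\lambda u}$.

\begin{theorem}\label{odds}
If in addition $m/\ell\to\alpha\in\,]0,+\infty[\,$, then
$$R\sim\frac{2\pi u(1-e^{-a})}{\kappa^{\ell}\,\cI_\alpha(m)}\,.$$
\end{theorem}

The function $\cI_\alpha$ decreases continuously to $0$.
For large $\ell$, we define $m_c$ by
\begin{equation}\label{mc}
\cI_{\alpha_c}(m_c)=2\pi u(1-e^{-a})\kappa^{-\ell}\,.
\end{equation}
Theorem~\ref{main} shows that the choice of $\zeta$ affects $m_c$ only by $o(1)$.
The integral can be evaluated once $q$ is specified to the order $\ell^{-2}$.

\begin{theorem}\label{power}
There is an exponent $\chi=\frac12+\frac1{2j}$, where $j\in\{1,2,\dots,\infty\}$
depends only on $\sigma$ and $a$, with the following property.
If $m/\ell\to\alpha\in\,]0,+\infty[$ and $q=a/\ell+\beta/\ell^2+o(\ell^{-2})$, then
\begin{gather*}
R\sim C(\alpha,\beta)\,m^\chi\, e^{m\psi(a)}\kappa^{-\ell}\,,\\
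m_c=\frac{\ell\ln\kappa-\chi\ln(\alpha_c\ell)-\ln C(\alpha_c,\beta)}{\psi(a)}+o(1)\,,
\end{gather*}
where $C(\alpha,\cdot)$ is a decreasing bijection from $\mathbb R$ onto
$]0,+\infty[\,$. For each $a>0$, we have $\chi=1$ if $\sigma$ is large enough.
\end{theorem}

Thus the transition has width $1$ in $m$ and width $\ell^{-2}$ in $q$.
For instance, if $q=a/\ell$ and $m=\lfloor\alpha_c\ell\rfloor$, then a quasispecies
forms. The number $2j$ is the largest order of the zeros of $V+W-\psi$ in $]0,\zeta]$.
We have not been able to decide whether $j=1$ for all $\sigma$ and $a$.
Theorems~\ref{main} and~\ref{odds} do not depend on the answer: they need
neither uniqueness nor nondegeneracy of the optimal path.

\subsection{Sketch of proof}

The chain travels back and forth between the sets
$$\cN=\{\,N_0=0,\ N_1\leq\sqrt m\,\}\,,\qquad\cQ=\{\,N_0\geq\zeta m\,\}\,,$$
whose hitting times we call $\tau_\cN$ and $\tau_\cQ$.
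The ratio $R$ is equivalent to the ratio of the mean durations of the two journeys.
In section~\ref{var} we describe the optimal paths from $\rho$ to $0$.
In section~\ref{neutral} we estimate the probability of losing a small
concentration of master sequences, and we compute the time needed to go from
$\cN$ to $\cQ$ by means of a martingale.
In section~\ref{pers} we treat the opposite journey. We prove a local estimate
near $\rho$, we decompose at the last visit to $\cQ$, and we apply Laplace's method
around the optimal paths. Along such a path the first Hamming class obeys a law of
large numbers, which determines the effect of the back mutations.

\subsection{The first two Hamming classes}

Until the end of the proof of theorem~\ref{odds} we assume that
$m/\ell\to\alpha\in\,]0,+\infty[\,$. Inequalities are meant for $\ell$ large enough.
The constants $c,C>0$ and $\theta\in\,]0,1[$ do not depend on $\ell,m,q$ nor on the
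population, and they may change from line to line.
We write $o_\e(1)$ for a quantity which tends to $0$ with $\e$.

We set $Z_n=N_0(X_n)/m$ and $Y_n=N_1(X_n)/m$. When a population $\omega$ is given,
$x$ and $y$ stand for $N_0(\omega)/m$ and $N_1(\omega)/m$.
Let $\phi_0,\phi_1$ be the probabilities that a child of $\omega$ belongs to the
classes $0$ and $1$. A parent in a class $k\geq2$ produces the master sequence with
probability at most $q^2$, and a member of the class $1$ with probability at most
$kq^{k-1}\leq2q$. Therefore, uniformly in $\omega$,
\begin{gather}
\phi_0=\hat F(x)+\frac{b(\omega)}m\,,\qquad
b(\omega)=\frac{\alpha ae^{-a}}{\kappa-1}\,\frac y{1+sx}+o(1)\,,\qquad
cy\leq b(\omega)\leq C\Big(y+\frac1m\Big),\label{phi0}\\
\phi_1=e^{-a}\,\frac{a\sigma x+y}{1+sx}+o(1)\,,\qquad
\phi_1\leq\sigma x+\theta y+\frac Cm\,.\label{phi1}
\end{gather}
The number $b(\omega)$ is the mean number of back mutations to $w^*$.
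Under $P_\omega$, the variable $mZ_1$ is binomial with parameters $m,\phi_0$.
For $z\in\{0,1/m,\dots,1\}$, we have thus
\begin{equation}\label{chernoff}
P_\omega(Z_1=z)\leq e^{-mI(\phi_0,z)}\,.
\end{equation}
If $x$, $z$ and $1-z$ are bounded away from $0$, Stirling's formula gives
\begin{equation}\label{stirling}
P_\omega(Z_1=z)=\frac{e^{-m\hat J(x,z)}}{\sqrt{2\pi mz(1-z)}}
\exp\bigg(b(\omega)\frac{z-\hat F(x)}{\hat F(x)(1-\hat F(x))}
+O\Big(\frac1m\Big)\bigg).
\end{equation}

\section{Optimal paths}\label{var}

\subsection{The cost functions}

Let $U=V+W$. We have $V\leq V(0)=\psi$ and $W(x)\leq J(x,0)\leq Cx$.
By concatenating paths, we see that
\begin{equation}\label{sub}
V(z)\leq V(x)+J(x,z)\,,\qquad W(x)\leq J(x,z)+W(z)\,,\qquad
S(x,z)\geq U(x)\geq\psi\,.
\end{equation}
For $0<\e<\rho/2$, let $D_\e=\,]\rho-\e,\rho+\e[$ and $E_\e=[\e,1]\setminus D_\e$.
Since
\begin{equation}\label{contr}
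F(x)-\rho=\frac{x-\rho}{1+sx}\,,
\end{equation}
there is $k=k(\e)\in\,]0,1[$ such that $|F(x)-\rho|\leq|x-\rho|-2k$ on $E_\e$.
By Pinsker's inequality, $|z-F(x)|\leq\sqrt{J(x,z)/2}\leq k+J(x,z)/(8k)$. Hence
\begin{equation}\label{lyap}
\forall x\in E_\e\quad\forall z\in[0,1]\qquad
|z-\rho|-|x-\rho|\leq-k+\frac{J(x,z)}{8k}\,.
\end{equation}
In particular, a path of bounded cost makes a bounded number of consecutive
steps in $E_\e$.

\begin{lemma}\label{cont}
The functions $V,W$ are continuous in $(a,x)\in\,]0,\ln\sigma[\,\times[0,1]$.
The function $V$ vanishes only at $\rho$, and $W$ vanishes only at $0$.
\end{lemma}

\begin{proof}
Take a path of bounded cost starting in $[\e,1]$. Replace its first point in
$[0,\e[\,$, if any, by $0$, and stop it there. Then replace the portion between
its first and last visits to $D_\e$ by a single step. The cost increases by at most
$o_\e(1)$, and by~\eqref{lyap} the length of the new path is bounded in terms of $\e$.
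So, up to $o_\e(1)$ and locally uniformly in $a$, the function $V$ on $[0,1]$ and the
function $W$ on $[\e,1]$ are minima over paths of bounded length whose points, except
the last, lie in $[\e,1]$. Such minima are continuous, by compactness.
Together with $W(x)\leq Cx$, this proves the continuity.

The map $F$ sends $\overline{D_\e}$ into $D_\e$ and $[\e,1]$ into $]\e,1]$.
Thus the cost of a step which leaves $D_\e$, or $[\e,1]$, is bounded away from $0$.
This proves the second assertion.
\end{proof}

Since $J$ is lower semicontinuous, we have
$$W(x)=\min_z\big(J(x,z)+W(z)\big)\,,\qquad
V(z)=\min_x\big(V(x)+J(x,z)\big)\quad\text{if }V(z)<\psi\,.$$
We call the minimisers \emph{successors} of $x$ and \emph{predecessors} of $z$.
When they are unique, we denote them by $h(x)$ and $g(z)$.
A successor of a point $x>0$ is positive, since $J(x,z)-J(x,0)=z\ln z+O(z)$ and
$W(z)\leq Cz$.

\subsection{Near the fixed points}\label{fixed}

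For $x>0$ and $0<z<1$, we have
\begin{equation}\label{dJ}
\partial_1J(x,z)=\frac{F(x)-z}{x(1+(s-\lambda)x)}\,,\qquad
\partial_2J(x,z)=\ln\frac{z(1-F(x))}{(1-z)F(x)}\,.
\end{equation}
In particular $\partial_1\partial_2J<0$. Let $H(x,p)=\ln(1+F(x)(e^p-1))$.
If $p=\partial_2J(x,z)$, then
\begin{equation}\label{legendre}
z=\partial_2H(x,p)\,,\qquad J(x,z)=pz-H(x,p)\,,\qquad
\partial_1J(x,z)=-\partial_1H(x,p)\,.
\end{equation}
Consider a sequence $(x_n)$ in $]0,1[$ obtained by iterating predecessors or
successors. By~\eqref{sub}, each inner term $x_n$ minimises
$J(x_{n-1},\cdot)+J(\cdot,x_{n+1})$. With $p_n=\partial_2J(x_{n-1},x_n)$, we get
\begin{equation}\label{ham}
x_{n+1}=\frac{F(x_n)e^{p_{n+1}}}{1+F(x_n)(e^{p_{n+1}}-1)}\,,\qquad
p_n=\frac{F'(x_n)(e^{p_{n+1}}-1)}{1+F(x_n)(e^{p_{n+1}}-1)}\,.
\end{equation}
If the sequence has a first term $x_0$, we define $p_0$ by the second equation.
Note that the sign of $p_n$ does not depend on $n$.

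Near $(\rho,0)$ and near $(0,-\lambda u)$, the equations~\eqref{ham} define an analytic
diffeomorphism $(x_n,p_n)\mapsto(x_{n+1},p_{n+1})$ which fixes these two points.
At the first one, the eigenvalues are $\lambda^{\pm1}$ and the unstable direction has
slope $1/\Sigma$, where
$$\Sigma=\frac{\rho(1-\rho)}{1-\lambda^{-2}}\,.$$
At the second one, the eigenvalues are $\lambda(1-u)<1$ and its inverse, and the
stable direction is not vertical. We use the analytic stable manifold theorem
(see~\cite{CFL}): near a saddle point of an analytic local diffeomorphism of the plane,
the points whose forward (respectively backward) orbit stays in a small neighbourhood
form an analytic curve tangent to the stable (respectively unstable) direction, and
this curve depends analytically on the parameters.

\begin{lemma}\label{local}
Near $\rho$, the predecessor is unique, $V$ and $g$ are analytic in $(a,z)$, and
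$$g(\rho)=\rho\,,\qquad g'(\rho)=1/\lambda\,,\qquad V'(\rho)=0\,,\qquad
V''(\rho)=1/\Sigma\,.$$
Near $0$, the successor is unique, $W$ and $h$ are analytic in $(a,x)$, and
$$h(0)=0\,,\qquad h'(0)=\lambda(1-u)\,,\qquad W'(0)=\lambda u\,.$$
\end{lemma}

\begin{proof}
Let $x_0=z$ be close to $\rho$, and let $x_{-1},x_{-2},\dots$ be iterated predecessors.
As $V(x_n)\leq V(z)$, lemma~\ref{cont} shows that $(x_n,p_n)$ stays close to $(\rho,0)$.
So $(z,p_0)$ lies on the unstable curve. It follows that $p_0$ and $x_{-1}$ are
determined by $(a,z)$ and are analytic. The minimiser being unique,
$V'(z)=\partial_2J(g(z),z)=p_0$. This proves the first assertion.

Let $x_0=x>0$ be close to $0$, and let $x_1,x_2,\dots$ be iterated successors.
They are positive, and they stay close to $0$ because $W(x_n)\leq W(x)$.
If the $p_n$ were nonnegative, we would have $x_{n+1}\geq F(x_n)$ for all $n$, and the
sequence would not stay small. Thus $r_n=-p_n$ is positive, and by~\eqref{ham},
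$$r_n=(1+O(x_n))\,\lambda(1-e^{-r_{n+1}})\,.$$
In particular $(r_n)$ is bounded. The function $\lambda(1-e^{-r})/r$ is decreasing and
equals $1$ at $\lambda u$. Fix $\e>0$ and take $x$ small enough.
If $r_n\geq\lambda u+\e$, then $r_{n+1}\geq(1+c)r_n$, and by induction $(r_n)$ is
unbounded. If $r_n\leq\lambda u-\e$, then $r_{n+1}\leq(1-c)r_n$, so $r_n\to0$ and
$\liminf x_{n+1}/x_n>1$. Both are impossible.
Hence the orbit stays close to $(0,-\lambda u)$ and lies on the stable curve.
We conclude as before, with $W'(x)=\partial_1J(x,h(x))=-p_0$.
\end{proof}

From now on $\zeta\in\,]0,\rho/2[$ is so small that the second assertion of
lemma~\ref{local} holds on a neighbourhood of $[0,\zeta]$, and that
$0<h'<1$ and $\zeta|W''|<1/8$ on $[0,\zeta]$.

\subsection{Instantons and their weights}

\begin{lemma}\label{inst}
Let $x\notin\{0,\rho\}$ satisfy $U(x)=\psi$. Its iterated predecessors and successors
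are unique. They form a sequence $(\g_n)_{n\in\mathbb Z}$ in $]0,1[\,$, with $\g_0=x$,
whose total cost is $\psi$. It converges geometrically to $\rho$ at $-\infty$ and to
$0$ at $+\infty$, and $\g_{n+1}<F(\g_n)$ for all $n$.
Near each point $(a,\g_n)$, the functions $V,W,g,h$ are well defined and analytic, and
$$d_n^-:=V''(\g_n)+\partial_1^2J(\g_n,\g_{n+1})>0\,,\qquad
d_n^+:=W''(\g_n)+\frac1{\g_n(1-\g_n)}>0\,.$$
\end{lemma}

We call such a sequence an instanton.

\begin{proof}
We have $0<V(x)<\psi$. Choose any iterated predecessors and successors of $x$.
By~\eqref{sub}, the function $U$ does not increase at any of these steps.
So $U(\g_n)=\psi$ for all $n$, and
$$V(\g_{n+1})-V(\g_n)=W(\g_n)-W(\g_{n+1})=J(\g_n,\g_{n+1})\,.$$
All the $\g_n$ are positive; for $n<0$ this is because $V(\g_n)<\psi$.
Each $\g_n$ minimises $J(\g_{n-1},\cdot)+J(\cdot,\g_{n+1})$, whose derivative tends to
$+\infty$ at $1$. Hence $\g_n<1$ and
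$$\partial_2J(\g_{n-1},\g_n)+\partial_1J(\g_n,\g_{n+1})=0\,.$$
This equation holds for any choice of the predecessor and of the successor of $\g_n$.
As $\partial_1\partial_2J<0$, both are unique.

The total cost is finite, so by~\eqref{lyap} each half of the sequence has $0$ or
$\rho$ as a limit point. Since $V(\g_n)$ is nondecreasing and $0<V(\g_0)<\psi$, we get
$V(\g_n)\to0$ at $-\infty$ and $W(\g_n)\to0$ at $+\infty$.
Lemmas~\ref{cont} and~\ref{local} then give the geometric convergence.
The $p_n$ are negative for large $n$, hence for all $n$, which means that
$\g_{n+1}<F(\g_n)$.

Suppose that $V$ is analytic near $(a,\g_n)$, as is the case for $n$ close to $-\infty$.
The function $(x',z')\mapsto V(x')+J(x',z')+J(z',\g_{n+2})$ is minimal at
$(\g_n,\g_{n+1})$. Its Hessian there is nonnegative and has a nonzero off--diagonal
entry, so $d_n^->0$. By uniqueness and lemma~\ref{cont}, when the parameter and the
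point are close to $(a,\g_{n+1})$, all the predecessors are close to $\g_n$.
The implicit function theorem shows that $g$ and $V$ are analytic near $(a,\g_{n+1})$,
and we conclude by induction. For $W$, $h$ and $d_n^+$, we argue by downward induction
with the function $J(\g_{n-2},x')+J(x',z')+W(z')$.
\end{proof}

Every path from $\rho$ to $0$ has a step in the rectangle $[\zeta,1]\times[0,\zeta]$.
Thus the minimum of $S$ on this rectangle is $\psi$. Let $\cK$ be the compact set
where it is attained. If $(x,z)\in\cK$, then $U(x)=\psi$ and $z$ is a successor of $x$.
Also $x\neq\rho$, since $\partial_1S(\rho,z)=\partial_1J(\rho,z)\neq0$.
So $(x,z)=(\g_0,\g_1)$ for a unique instanton $\g$.

We attach to $\g$ the sequence $(t_n)_{n\in\mathbb Z}$ in $[0,1]$ which satisfies
\begin{equation}\label{tn}
t_{n+1}=e^{-a}\,\frac{a\sigma\g_n+(1-\g_n)t_n}{\sigma(1-e^{-a})\g_n+1-\g_n}\,.
\end{equation}
It exists and it is unique, because the right hand side, as a function of $t_n$, maps
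$[0,1]$ into itself with Lipschitz constant at most $e^{-a}$.
It tends to $0$ geometrically at $+\infty$. The number $t_n$ will be the proportion of
the class $1$ among the non--master sequences. We set $v_n=\g_n(1-\g_n)$ and
\begin{gather}
B=\frac a{\sigma(\kappa-1)}\sum_{n\in\mathbb Z}\frac{(1-\g_n)t_n}{\g_n}\,
\frac{F(\g_n)-\g_{n+1}}{1-F(\g_n)}\,,\qquad
\Delta=\Sigma\,v_1\prod_{n\leq-1}(v_{n+1}d_n^-)\prod_{n\geq2}(v_nd_n^+)\,,\notag\\
\Omega_\alpha(x,z)=\frac{e^{-\alpha B}}{\sqrt\Delta}\,.\label{Omega}
\end{gather}
The series and the products converge geometrically; for the first product, note that
$V''(\rho)+\partial_1^2J(\rho,\rho)=1/(\rho(1-\rho))$.
Each $\g_n$ is continuous on $\cK$, the map $g$ contracts near $\rho$, and $h$
contracts near $0$. By compactness, all these convergences are uniform on $\cK$.
So $\Omega_\alpha$ is positive and continuous on $\cK$. We extend it in any way to a
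positive continuous function on the rectangle.

\section{The neutral phase}\label{neutral}

\subsection{Losing the master sequence}

\begin{lemma}\label{time}
For every population $\omega$, we have $E_\omega(\tau_\cN\wedge\tau_\cQ)\leq Cm$.
\end{lemma}

\begin{proof}
For $x<\zeta$, we have $\phi_0\geq(1+c)x$. By~\eqref{phi1}, outside $\cQ$ the mean
increment of $AN_0-N_1$ is at least $(Ac-\sigma)N_0+(1-\theta)N_1-C$.
If the constant $A$ is large, this is at least $1$ outside $\cN\cup\cQ$.
As $|AN_0-N_1|\leq Cm$, optional stopping gives the result.
\end{proof}

\begin{lemma}\label{loss}
Let $\Pi(\omega)=P_\omega(\tau_\cN<\tau_\cQ)$. Uniformly over $\omega\notin\cQ$,
$$\Pi(\omega)=\exp\big(-m\hat W(x)+O(x+y)\big)\,.$$
\end{lemma}

\begin{proof}
For constants $A_0,A_1>0$, we set
$$f_\pm(\omega)=\exp\big(-m\hat W(x)\pm(A_0x+A_1y)\big)1_{x<\zeta}\,.$$
On $\cN\cup\cQ$ we have $f_-\leq\Pi\leq f_+$. It is therefore enough to choose
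$A_0,A_1$ so that $f_+$ is superharmonic and $f_-$ is subharmonic outside
$\cN\cup\cQ$. In this proof, the constants in $O(\cdot)$ do not depend on $A_0,A_1$,
provided that $m$ is large enough in terms of $A_0,A_1$.

Let $\omega\notin\cN\cup\cQ$. Then $1/m\leq x+y/\sqrt m$, so $b(\omega)$ and $\phi_1$
are $O(x+y)$. Let $z^*=\hat h(x)\leq\theta x$ and $p=-\hat W'(z^*)$.
By~\eqref{legendre}, or trivially if $x=0$, we have $z^*=\partial_2\hat H(x,p)$ and
$\hat W(x)=pz^*-\hat H(x,p)+\hat W(z^*)$. Hence, for $z\in[0,\zeta]$,
$$-\hat W(z)=-\hat W(x)+pz-\hat H(x,p)+r(z)\,,\qquad
|r(z)|\leq\frac{(z-z^*)^2}{16\zeta}\,.$$
Let $\tilde P$ be the law of $X_1$ tilted by $\exp(mpZ_1\pm(A_0Z_1+A_1Y_1))$.
The normalising constant is
$$\Lambda=\big(1+\phi_0(e^{p\pm A_0/m}-1)+\phi_1(e^{\pm A_1/m}-1)\big)^m\,,$$
and we have
\begin{equation}\label{tilt}
E_\omega f_\pm(X_1)=e^{-m\hat W(x)-m\hat H(x,p)}\,\Lambda\,
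\tilde E\big(e^{mr(Z_1)}1_{Z_1<\zeta}\big)\,.
\end{equation}
Expanding the logarithm with the help of~\eqref{phi0}, we obtain
$$\ln\Lambda-m\hat H(x,p)=\pm\big(A_0z^*+A_1e^{-\hat H(x,p)}\phi_1\big)+O(x+y)\,.$$
Moreover $e^{-\hat H(x,p)}\phi_1\leq Cx+\theta y$, by~\eqref{phi1} and the above bound
on $1/m$.

We show next that the last factor in~\eqref{tilt} is $e^{O(x+y)}$.
Under $\tilde P$, the variable $mZ_1$ is binomial, with a parameter $z'$ such that
$|z'-z^*|\leq C(A_0,A_1)(x+y)/m$. Let $\Xi=m(Z_1-z')^2$. On $\{Z_1<\zeta\}$ we have
$|mr(Z_1)|\leq\Xi/(8\zeta)+O(x+y)$. The moments of the binomial law give
$$\tilde E\,\Xi\leq z'=O(x+y)\,,\qquad
\tilde E\,\Xi^2\leq3z'^2+\frac{z'}m=O\big((x+y)^2\big)\,,\qquad
\tilde P(Z_1\geq\zeta)\leq\frac{Cz'}m\,.$$
As $I(z',z)\geq(z-z')^2/(2\zeta)$ for $z\leq\zeta$, Chernoff's bound gives
$\tilde P(\Xi\geq t,\,Z_1<\zeta)\leq2e^{-t/(2\zeta)}$.
Thus $\tilde E(e^{\Xi/(4\zeta)}1_{Z_1<\zeta})\leq C$.
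By the inequality $e^t\leq1+te^t$ and the Cauchy--Schwarz inequality,
$$\tilde E\big(e^{\Xi/(8\zeta)}1_{Z_1<\zeta}\big)\leq1+O(x+y)\,.$$
In the other direction, since $z'<\zeta$,
$$\tilde E\big(e^{-\Xi/(8\zeta)}1_{Z_1<\zeta}\big)
\geq1-\frac{z'}{8\zeta}-\frac{Cz'}m\geq e^{-O(x+y)}\,.$$
Putting everything together,
$$\pm\ln\frac{E_\omega f_\pm(X_1)}{f_\pm(\omega)}
\leq-\big((1-\theta)A_0-CA_1\big)x-(1-\theta)A_1y+C(x+y)\,.$$
This is negative if we take first $A_1$ and then $A_0$ large enough.
\end{proof}

\subsection{Discovery time}

Let $\tau^*=\inf\{\,n\geq0:N_0(X_n)\geq1\,\}$.

\begin{lemma}\label{disc}
Uniformly over the starting points in $\cN$, we have
$$E\,N_0(X_{\tau^*})\to1\,,\qquad E\,Y_{\tau^*}\to0\,,\qquad
E\,\tau^*\sim\frac{\kappa^\ell}{m(1-e^{-a})}\,.$$
\end{lemma}

\begin{proof}
For $n<\tau^*$, write $b_n=b(X_n)\leq C$ and $b_n'=m\phi_1(X_n)\leq\theta N_1(X_n)+C$.
The conditional probability that $\tau^*=n+1$ is $1-(1-b_n/m)^m\geq cb_n$.
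Hence $E\sum_{n<\tau^*}b_n\leq C$, and by~\eqref{phi0},
$$E\sum_{n<\tau^*}b'_n\leq E\sum_{n\leq\tau^*}N_1(X_n)\leq Cm\,.$$
For $n<\tau^*$, we have also
$$E\big(N_1(X_{n+1})^2\,\big|\,X_n\big)\leq b_n'^2+b_n'
\leq\theta^2N_1(X_n)^2+C\big(N_1(X_n)+b_n'\big)\,.$$
We sum over $n<\tau^*$. Since $N_1(X_0)^2\leq m$, we get
$E\sum_{n\leq\tau^*}Y_n^2\leq C/m$, which gives the second limit.
By~\eqref{phi0}, $b_n^2\leq C(Y_n^2+b_n/m)$. Therefore
$$E\Big(N_0(X_{\tau^*})\big(N_0(X_{\tau^*})-1\big)\Big)
\leq E\sum_{n<\tau^*}b_n^2\leq\frac Cm\,,$$
which gives the first limit.

For the last assertion, we adapt the classical expression of mean hitting times
through the fundamental matrix. We set
$$G(v)=\sum_{n\geq0}\big(M^n(v,w^*)-\kappa^{-\ell}\big)\,,\qquad
\Phi(\omega)=\sum_{i=1}^mG(\omega(i))\,.$$
We have $MG(v)=G(v)+\kappa^{-\ell}$ for $v\neq w^*$. When $N_0(\omega)=0$, the parents
are picked uniformly, so $E_\omega\Phi(X_1)=\Phi(\omega)+m\kappa^{-\ell}$. Hence
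\begin{equation}\label{mart}
m\kappa^{-\ell}E\,\tau^*=E\,\Phi(X_{\tau^*})-\Phi(X_0)\,.
\end{equation}
If $d_H(v,w^*)=k$, then
$$M^n(v,w^*)=(1-(\kappa-1)r_n)^{\ell-k}r_n^k\,,\qquad
r_n=\frac1\kappa\bigg(1-\Big(1-\frac{\kappa q}{\kappa-1}\Big)^n\bigg).$$
As $c\min(nq,1)\leq r_n\leq\min(nq,1/\kappa)$, we have
$M^n(v,w^*)\leq(nq)^{\min(k,2)}e^{-c\min(n,\ell)}$. We use this bound for $n\leq\ell^2$,
and the bound $|M^n(v,w^*)-\kappa^{-\ell}|\leq\ell(1-q)^n$ for $n>\ell^2$.
We find that $G(v)=O(q)$ if $k=1$, that $G(v)=O(q^2)$ if $k\geq2$, and, by dominated
convergence, that $G(w^*)\to\sum_{n\geq0}e^{-an}$.
So $\Phi(\omega)=N_0(\omega)G(w^*)+O(y+1/m)$, and the right hand side
of~\eqref{mart} tends to $1/(1-e^{-a})$.
\end{proof}

\begin{proposition}\label{up}
Uniformly over the starting points in $\cN$,
$$E\,\tau_\cQ\sim T^*:=\frac{\kappa^\ell}{mu(1-e^{-a})}\,,\qquad
E\sum_{n<\tau_\cQ}1_{Z_n>0}\leq Cm\,.$$
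\end{proposition}

\begin{proof}
We cut the trajectory into rounds. A round starts in $\cN$, runs until a master
sequence appears, and then until $\cN\cup\cQ$ is hit. The mean length of its first part
is given by lemma~\ref{disc}, and that of its second part is at most $Cm$ by
lemma~\ref{time}. By lemmas~\ref{loss} and~\ref{disc}, a round ends in $\cQ$ with
probability tending to $1-e^{-W'(0)}=u$. These estimates are uniform in the starting
point of the round, so the mean number of rounds tends to $1/u$, and the result
follows from the Markov property.
\end{proof}

\section{The quasispecies phase}\label{pers}

In this section the chain starts from a population $\omega_0\in\cQ$, and all the
estimates are uniform in $\omega_0$. We set
$$T=E\,\tau_\cN\,,\qquad\nu(\omega)=\frac1T\,E\sum_{n<\tau_\cN}1_{X_n=\omega}\,,$$
and we write $\nu(z)$ for $\nu(N_0=mz)$. If $P$ is the transition matrix, then
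\begin{equation}\label{inv}
\nu=\nu P+\frac1T\big(\delta_{\omega_0}-\text{law of }X_{\tau_\cN}\big)\,.
\end{equation}

\subsection{Concentration near $\rho$}

\begin{lemma}\label{crude}
We have $T\geq e^{m\psi-o(m)}$, and $\nu(z)\leq e^{-mV(z)+o(m)}$ uniformly in $z$.
\end{lemma}

\begin{proof}
Fix a small $\e>0$, take $k$ as in~\eqref{lyap}, and let
$f(z)=(1-\e)V(z)+8k\e|z-\rho|$. By~\eqref{sub} and~\eqref{lyap}, for all $z$,
$$f(z)-J(x,z)\leq f(x)-8k^2\e\ \text{ if }x\in E_\e\,,\qquad
f(z)-J(x,z)\leq o_\e(1)\ \text{ if }x\in D_\e\,.$$
By~\eqref{chernoff}, the process $e^{mf(Z_n)}$ is a supermartingale while $Z_n\in E_\e$,
and its mean after one step from $D_\e$ is at most $e^{mo_\e(1)}$.
Let $z\notin D_\e$. On $\{z\}\cup[0,\e[$ we have $f\geq V(z)-o_\e(1)$, because
$V(z)\leq V(0)$. Therefore an excursion of $(Z_n)$ from $D_\e$ visits
$\{z\}\cup[0,\e[$ with probability at most $e^{-m(V(z)-o_\e(1))}$.

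By the law of large numbers and~\eqref{contr}, starting from $\cQ$, with probability at
least $1/2$ the process $(Z_n)$ reaches $D_\e$ in a bounded number of steps without
vanishing. It must then make an excursion to $0$ in order to reach $\cN$, and the mean
number of excursions started before $\tau_\cN$ is at most $T$.
Hence $Te^{-m(\psi-o_\e(1))}\geq1/2$, which is the first assertion.

The same remark and lemma~\ref{time} show that, from any population, the mean time
until $X_n\in\cN$ or $Z_n\in D_\e$ is at most $C(\e)m$. We count the visits to $z$
made before the first visit to $D_\e$, and then those made during each excursion:
$$T\nu(z)\leq C(\e)m\big(1+Te^{-m(V(z)-o_\e(1))}\big)\,.$$
As $V\leq\psi$, and as $V=o_\e(1)$ on $D_\e$, the second assertion follows.
\end{proof}

\begin{lemma}\label{entr}
There is $\delta>0$ such that, uniformly over $z\in\mathbb Z/m$ with
$|z-\hr|\leq\delta$,
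$$\nu(z)=\frac1{\sqrt{2\pi m\Sigma}}\exp\big(-m\hat V(z)+O(|z-\hr|)+o(1)\big)\,.$$
\end{lemma}

\begin{proof}
Let $\varphi(z)=\sqrt{2\pi m\Sigma}\,\nu(z)e^{m\hat V(z)}$.
We show first that, for any fixed $A'$,
\begin{equation}\label{window}
\varphi(z)\to1\quad\text{uniformly in the window }|z-\hr|\leq A'/\sqrt m\,.
\end{equation}
Let $\xi(\omega)=\sqrt m(x-\hr)$. By~\eqref{phi0} and~\eqref{contr}, we have
$P(\xi^2)\leq\theta\xi^2+C$ when $x\geq\rho/2$. Both $\nu(x<\rho/2)$ and $1/T$ are
exponentially small, so~\eqref{inv} gives $\nu(\xi^2)\leq C$.
By~\eqref{inv} and the central limit theorem, any limit law of $\xi$ under $\nu$ is
invariant under $\xi\mapsto\xi/\lambda+\xi'$, where $\xi'$ is an independent centred
Gaussian variable of variance $\rho(1-\rho)$. This law is therefore the centred
Gaussian of variance $\Sigma$. We apply~\eqref{inv} once more, together with the local
limit theorem for the binomial law, and we get
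$\sqrt{2\pi m\Sigma}\,\nu(z)=e^{-m(z-\hr)^2/(2\Sigma)}+o(1)$ in the window.
Since $V''(\rho)=1/\Sigma$, this is~\eqref{window}.

We extend the estimate by a maximum principle.
Let $\cJ=\{\,z\in\mathbb Z/m:|z-\hr|\leq\delta\,\}$, with $\delta$ so small that, on
$\cJ$, we have $\hat V\leq\psi/2$ and $|\hat g(z)-\hr|\leq\theta|z-\hr|$.
Let $\bar P(x,z)$ be the average of $P_\omega(Z_1=z)$ under $\nu(\,\cdot\,|\,N_0=mx)$,
and let $Q(z,x)=\bar P(x,z)e^{m(\hat V(z)-\hat V(x))}$.
The predecessor being unique, we have $V(x)+J(x,z)\geq V(z)+c$ whenever
$|z-\rho|\leq\delta\leq|x-\rho|$. Thus~\eqref{chernoff}, the lower semicontinuity of
$I$, lemma~\ref{crude} and~\eqref{inv} give
\begin{equation}\label{eqphi}
\forall z\in\cJ\qquad0\leq\varphi(z)-\sum_{x\in\cJ}Q(z,x)\varphi(x)\leq e^{-cm}\,.
\end{equation}
Write $r=|z-\hr|$ and $x=\hat g(z)+t$. The function
$x\mapsto\hat V(x)+\hat J(x,z)-\hat V(z)$ vanishes together with its derivative at
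$t=0$, and its second derivative is $1/(\hr(1-\hr))+O(r+|t|)$. By~\eqref{stirling},
$$Q(z,x)=\frac1{\sqrt{2\pi m\hr(1-\hr)}}
\exp\bigg(-\frac{mt^2(1+O(r+|t|))}{2\hr(1-\hr)}+O\Big(r+|t|+\frac1m\Big)\bigg).$$
Here $t$ runs over a grid of mesh $1/m$, contained in $[-2\delta,2\delta]$ and covering
$[-(1-\theta)\delta,(1-\theta)\delta]$. If $\delta$ is small, a comparison with the
Gaussian integral shows that, for any fixed $A>0$,
$$\Big|\ln\sum_{x\in\cJ}Q(z,x)e^{\pm A|t|}\Big|\leq Cr+\frac{C(A)}{\sqrt m}\,,$$
where $C$ does not depend on $A$. Now $|x-\hr|\leq\theta r+|t|$.
We choose $A$ such that $(1-\theta)A\geq C+1$, and then $A'=C(A)+1$.
For $z\in\cJ$ outside the window, we get
$$\sum_{x\in\cJ}Q(z,x)e^{A|x-\hr|}\leq e^{Ar-1/\sqrt m}\,,\qquad
\sum_{x\in\cJ}Q(z,x)e^{-A|x-\hr|}\geq e^{-Ar+1/\sqrt m}\,.$$
Let $\overline\varphi$ be the maximum of $\varphi(z)e^{-A|z-\hr|}$ on $\cJ$.
If it were attained outside the window, then~\eqref{eqphi} would give
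$\overline\varphi\leq e^{-1/\sqrt m}\,\overline\varphi+e^{-cm}$, which
contradicts~\eqref{window}. Let $\underline\varphi>0$ be the minimum of
$\varphi(z)e^{A|z-\hr|}$ on $\cJ$. If it were attained outside the window, we would
have $\underline\varphi\geq e^{1/\sqrt m}\underline\varphi$, which is absurd.
So both are attained in the window, and both tend to $1$.
\end{proof}

\subsection{Persistence time}

\begin{proposition}\label{down}
We have $\displaystyle\frac1T\sim\frac m{2\pi}\,\cI_\alpha(m)$.
In particular $T=e^{m\psi+o(m)}$.
\end{proposition}

\begin{proof}
The function $\hat S$ converges uniformly to $S$ on the rectangle. Hence
$\cI_\alpha(m)=e^{-m\psi+o(m)}$, and any neighbourhood of $\cK$ carries all of the
integral but an exponentially small fraction.

\smallskip\noindent\emph{The last visit to $\cQ$.}
Fix $L\geq2$. We run a copy of the chain from time $-L$, with initial law $\nu$, and we
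denote its law by $P_\nu$. Let $\cE$ be the event that its last visit to $\cQ$ before
it hits $\cN$ occurs at time $0$. By the Markov property and the definition of $\nu$,
the number $TP_\nu(\cE)$ is the probability, starting from $\omega_0$, that the last
visit to $\cQ$ before $\tau_\cN$ occurs at time $L$ or later. This tends to $1$,
because $F(\zeta)>\zeta$. Thus $1/T\sim P_\nu(\cE)$.

We split $\cE$ according to the values $\mathbf x=(x_{-L},\dots,x_L)$ of the process
$(Z_n)$, stopped when the chain hits $\cN$. On $\cE$ we have $x_0\geq\zeta>x_1$ and
$x_L<\zeta$. By lemma~\ref{crude}, lemma~\ref{loss}, \eqref{chernoff} and the lower
semicontinuity of $I$, a closed set of values of $\mathbf x$ contributes to
$P_\nu(\cE)$ with an exponential decay rate at least equal to the minimum, on that set, of
$$S_L(\mathbf x)=V(x_{-L})+\sum_{n=-L}^{L-1}J(x_n,x_{n+1})+W(x_L)\,.$$
By~\eqref{sub}, $S_L(\mathbf x)\geq S(x_0,x_1)\geq\psi$. If $x_0\geq\zeta\geq x_1$ and
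$S_L(\mathbf x)=\psi$, then $(x_0,x_1)\in\cK$ and $\mathbf x$ is a piece of the
corresponding instanton.

Fix a small $\eta>0$. We say that $\mathbf x$ is good if $x_0\geq\zeta>x_1$, if
$(x_0,x_1)$ is within distance $\eta$ of $\cK$, and if
$$|x_{n-1}-\hat g(x_n)|\leq\eta\quad(-L<n\leq0)\,,\qquad
|x_{n+1}-\hat h(x_n)|\leq\eta\quad(1\leq n<L)\,.$$
The other values of $\mathbf x$ stay away from the minimisers of $S_L$, so they
contribute at most $e^{-m(\psi+c)}$, for some $c=c(L,\eta)>0$. This is negligible.
In the rest of the proof, $\epsilon$ denotes any term which tends to $0$, uniformly in
the good $\mathbf x$, when we let $\ell\to\infty$, then $\eta\to0$, then $L\to\infty$.

\smallskip\noindent\emph{The back mutations.}
Let $\mathbf x$ be good, and let $\g$ be the instanton of a point of $\cK$ nearest to
$(x_0,x_1)$. Then $|x_n-\g_n|\leq C(L)\eta+o(1)$. In particular all the $x_n$ are bounded
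away from $0$ and $1$, and $x_n<\zeta$ for $n\geq1$.
Let $\tilde P$ be the following law: $X_{-L}$ is drawn from $\nu$ conditioned on
$Z_{-L}=x_{-L}$, and each $X_{n+1}$ is drawn from $P(X_n,\cdot)$ conditioned on
$Z_{n+1}=x_{n+1}$. By~\eqref{stirling},
$$P_\nu(\cE,\mathbf x)\sim\nu(x_{-L})\prod_{n=-L}^{L-1}
\frac{e^{-m\hat J(x_n,x_{n+1})}}{\sqrt{2\pi mx_{n+1}(1-x_{n+1})}}\;
\tilde E\big(e^{-\Theta}\,\Pi(X_L)\big)\,,$$
where
$$\Theta=\sum_{n=-L}^{L-1}b(X_n)\,
\frac{\hat F(x_n)-x_{n+1}}{\hat F(x_n)(1-\hat F(x_n))}\,.$$
Under $\tilde P$, given $X_n$, the variable $mY_{n+1}$ is binomial with parameters
$m(1-x_{n+1})$ and $\phi_1/(1-\phi_0)$. By~\eqref{phi0}, \eqref{phi1} and the law of
large numbers, the ratios $Y_n/(1-x_n)$ follow the recursion~\eqref{tn} up to small
errors. This recursion is contracting, so with probability tending to $1$,
$$\Big|\frac{Y_n}{1-x_n}-t_n\Big|\leq e^{-a(n+L)}+C(L)\eta+o(1)\,,\qquad
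-L\leq n\leq L\,.$$
The numbers $(F(\g_n)-\g_{n+1})/F(\g_n)$ lie in $[0,1]$ and they are $O(\theta^{|n|})$
for $n<0$. Hence the errors $e^{-a(n+L)}$ have a total effect on $\Theta$ which tends
to $0$ as $L\to\infty$. Using~\eqref{phi0} and $(1+sx)F(x)=\sigma e^{-a}x$, we obtain
that $\Theta=\alpha B+\epsilon$ and $x_L+Y_L=\epsilon$, with probability tending to $1$.
For fixed $L$, the variables $\Theta$ and $\Pi(X_L)e^{m\hat W(x_L)}$ are bounded.
Lemma~\ref{loss} then gives
$$\tilde E\big(e^{-\Theta}\,\Pi(X_L)\big)
=\exp\big(-m\hat W(x_L)-\alpha B+\epsilon\big)\,.$$
We estimate $\nu(x_{-L})$ by lemma~\ref{entr}, and we arrive at
$$P_\nu(\cE,\mathbf x)=
\frac{\exp\big(-m\hat S_L(\mathbf x)-\alpha B+\epsilon\big)}
{(2\pi m)^{L+1/2}\,\big(\Sigma\,v_{-L+1}\cdots v_L\big)^{1/2}}\,.$$

\smallskip\noindent\emph{Summation.}
We fix $(x_0,x_1)$. We sum over $x_{-L},\dots,x_{-1}$ in this order, and then over
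$x_L,\dots,x_2$. By lemma~\ref{inst}, each sum is a Laplace sum around a nondegenerate
minimum:
\begin{align*}
\sum_{x_n}e^{-m(\hat V(x_n)+\hat J(x_n,x_{n+1}))}
&=\sqrt{2\pi m/d_n^-}\;e^{-m\hat V(x_{n+1})+O(\eta)+o(1)}&&(n\leq-1)\,,\\
\sum_{x_n}e^{-m(\hat J(x_{n-1},x_n)+\hat W(x_n))}
&=\sqrt{2\pi m/d_n^+}\;e^{-m\hat W(x_{n-1})+O(\eta)+o(1)}&&(n\geq2)\,,
\end{align*}
with constants depending on $L$. There are $2L-1$ sums. In view of~\eqref{Omega},
the result is
$$\frac{\Omega_\alpha(x_0,x_1)}{2\pi m}\,e^{-m\hat S(x_0,x_1)+\epsilon}\,.$$
The points of $\cK$ minimise $S$ on $[0,1]^2$, so the gradient of $S$ vanishes on $\cK$.
Hence $m\hat S$ varies by $O(\eta)+o(1)$ when $(x_0,x_1)$ is moved by $O(1/m)$.
We can therefore replace the sum over $(x_0,x_1)$ by $m^2$ times the integral, and we
get $P_\nu(\cE)=e^\epsilon\, m\,\cI_\alpha(m)/(2\pi)$. As $T$ depends neither on $L$ nor
on $\eta$, the proposition is proved.
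\end{proof}

\section{Synthesis}

\begin{proof}[Proof of theorem~\ref{odds}]
Consider the cycles in which the chain goes from $\cN$ to $\cQ$ and back to $\cN$.
Their starting points form a finite Markov chain. If we start from an invariant law of
this chain, the mean occupation measure of a cycle is invariant for $(X_n)$, hence
proportional to $\mu$. Let $T$ be the mean length of the second half of a cycle.
By proposition~\ref{down} and lemma~\ref{crude}, this half spends a mean time at most
$e^{o(m)}$ in $\{N_0=0\}$. By proposition~\ref{up}, the first half spends a mean time
$O(m)$ in $\{N_0\geq1\}$. Both $T$ and $T^*$ are exponentially large in $m$.
Thus $R\sim T/T^*$, which is the announced formula.
\end{proof}

The same argument and lemma~\ref{crude} show that $N_0/m\to\rho$ in probability under
$\mu(\,\cdot\,|\,N_0\geq1)$. Therefore
\begin{equation}\label{mean}
\int\frac{N_0}m\,d\mu\sim\rho\,\frac R{1+R}\,.
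\end{equation}

\begin{proof}[Proof of theorem~\ref{main}]
Write $\cI=\cI_{\alpha_c}$. We claim that, for all real $n\geq1$,
$$\frac cn\leq e^{n\hat\psi}\,\cI(n)\leq\frac C{\sqrt n}\,.$$
Indeed, $\hat S$ attains its global minimum $\hat\psi$ at a point of the rectangle which
is close to $\cK$, and its second derivatives are bounded there. This gives the lower
bound. The upper bound holds because $\partial_2^2\hat S\geq c$ near $\cK$, while
$\hat S\geq\hat\psi+c$ elsewhere in the rectangle. With~\eqref{mc}, the claim yields
$m_c\sim\alpha_c\ell$ and the last assertion of the theorem.

For the first assertion, we can pass to a subsequence along which
$m/\ell\to\alpha\in[0,+\infty]$, and along which $\varpi$ and the law of
$(N_0/m,\dots,N_K/m)$ under $\mu$ converge. We show that
\begin{equation}\label{master}
\int\frac{N_0}m\,d\mu=\varpi\rho+o(1)\,.
\end{equation}
By theorem~3.1 of~\cite{CerfWF}, the integral tends to $0$ if $\alpha<\alpha_c$ and to
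$\rho$ if $\alpha>\alpha_c$, the values $\alpha=0,+\infty$ being allowed.
This is~\eqref{master} for $\alpha\neq\alpha_c$. Suppose that $\alpha=\alpha_c$.
The number $-(\ln\cI)'(n)$ is the mean of $\hat S$ for the density proportional to
$\Omega_{\alpha_c}e^{-n\hat S}$, so it tends to $\psi(a)$ when $n,\ell\to\infty$.
By theorem~\ref{odds} and~\eqref{mc},
$$\ln R=\ln\cI(m_c)-\ln\cI(m)+o(1)=(\psi(a)+o(1))(m-m_c)+o(1)\,.$$
Thus $R/(1+R)=\varpi+o(1)$, and~\eqref{master} follows from~\eqref{mean}.

The probability of mutating from a class $i$ to a class $k\leq K$ tends to
$e^{-a}a^{k-i}/(k-i)!$ if $i\leq k$, and to $0$ uniformly over $i>k$.
By the law of large numbers, the limit law of $(N_0/m,\dots,N_K/m)$ is invariant under
the continuous map $\mathbf F$ given by
$$\mathbf F_k(r)=\frac{e^{-a}}{1+sr_0}
\bigg(\frac{a^k}{k!}\sigma r_0+\sum_{i=1}^k\frac{a^{k-i}}{(k-i)!}r_i\bigg),
\qquad0\leq k\leq K\,.$$
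By proposition~4.4 of~\cite{DWF}, the iterates $\mathbf F^n(r)$ converge to $0$ if
$r_0=0$, and to $(\rho_0^*,\dots,\rho_K^*)$ if $r_0>0$. The limit law is therefore
carried by these two points, and~\eqref{master} identifies their masses.
\end{proof}

\begin{proof}[Proof of theorem~\ref{power}]
We have $\ell(\hat a-a)\to\beta+a^2/2$. Hence, uniformly near $\cK$,
$$m\hat S=mS+\alpha(\beta+a^2/2)\,\partial_aS+o(1)\,.$$
Near a point of $\cK$, the function $S(\cdot,z)$ has a nondegenerate minimum at $g(z)$,
with value $U(z)$. By lemma~\ref{inst}, the function $U-\psi$ is analytic near each of
its zeros in $]0,\zeta]$. The set of its non--isolated zeros is thus open and closed
in $]0,\zeta]$, and there are two cases.

$\bullet$ The zeros are isolated. We can choose $\zeta$ so that $U(\zeta)>\psi$.
Then $\cK$ is finite and interior to the rectangle. Let $2j$ be the largest order of
$U-\psi$ at the points $z$ such that $(g(z),z)\in\cK$. The order is the same at all the
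points of an instanton, because $U\circ g\leq U$ and $U\circ h\leq U$.
Laplace's method, applied in $x$ and then in $z$, shows that
$m^{1/2+1/(2j)}e^{m\psi}\cI_\alpha(m)$ converges.

$\bullet$ We have $U=\psi$ on $]0,\zeta]$. We set $j=\infty$. Then
$\cK=\{\,(g(z),z):h(\zeta)\leq z\leq\zeta\,\}$, and $g(z)>\zeta$ for $z>h(\zeta)$.
Laplace's method in $x$ and dominated convergence in $z$ show that
$m^{1/2}e^{m\psi}\cI_\alpha(m)$ converges.

In both cases, the limit is the integral of $\exp(-\alpha(\beta+a^2/2)\partial_aS)$
with respect to a finite nonzero measure on $\cK$ which does not depend on $\beta$.
With theorem~\ref{odds} and~\eqref{mc}, this gives the formulas for $R$ and $m_c$.
We differentiate in $a$ the minima which define the predecessors and the successors.
Since $\partial_aV(\rho)=\partial_aW(0)=0$, we obtain on $\cK$
$$\partial_aS=\sum_{n\in\mathbb Z}\partial_aJ(\g_n,\g_{n+1})
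=-\sum_{n\in\mathbb Z}\frac{F(\g_n)-\g_{n+1}}{1-F(\g_n)}<0\,.$$
This proves the assertion on $C(\alpha,\cdot)$.

It remains to show that, for fixed $a$ and large $\sigma$, we have $U''>0$ along every
instanton $\g$. From now on, $o(1)$ refers to the limit $\sigma\to\infty$, and it is
uniform in $n$ and $\g$. We shift the indices so that $\g_1$ is the first term smaller
than $\sigma^{-1/2}$. For $n\leq0$ we have $F(\g_n)=e^{-a}+o(1)$, so
$J(\g_0,\g_1)=I(e^{-a},0)+o(1)$. On the other hand
$\psi\leq J(\rho,0)\leq I(e^{-a},0)$. All the other steps have therefore a cost $o(1)$,
and $\g_{n+1}=F(\g_n)+o(1)$ for $n\neq0$. In particular $\g_n=e^{-a}+o(1)$ for $n\leq0$.

Fix $\e\in\,]0,e^{-a}[\,$. If $\sigma$ is large and $F(\g_n)\geq\e$ for some $n\geq1$,
then $\g_{n+1}\geq\e/2$, so $F(\g_{n+1})\geq\e$, and so on. This contradicts
$\g_n\to0$. Hence $\sigma\g_n=o(1)$ for $n\geq1$, and~\eqref{ham} gives
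$$\forall n\geq1\qquad p_n=-(1+o(1))\,\lambda(1-e^{p_{n+1}})\,.$$
As $n\to+\infty$ we have $p_n\to-\lambda u<-\lambda/2$. A downward induction yields
$p_n\leq-\lambda/2$ for all $n\geq1$. By~\eqref{ham} again,
$\g_{n+1}\leq e^{-\lambda/2}F(\g_n)/(1-e^{-a})$ for $n\geq0$.
So $\sigma^2\g_n=o(1)$ and $\g_{n+1}/\g_n=o(1)$ for $n\geq1$. We deduce that, for all $n$,
$$v_n\,\partial_1^2J(\g_n,\g_{n+1})\geq-o(1)\,,\qquad
v_nv_{n+1}\big(\partial_1\partial_2J(\g_n,\g_{n+1})\big)^2=o(1)\,.$$
Indeed, for $n\leq0$, both derivatives are $O(1/\sigma)$ by~\eqref{dJ}.
For $n\geq1$, we use the bounds $|\partial_1\partial_2J(x,z)|\leq1/x$ and
$\partial_1^2J\geq-s^2$; the latter holds because $J(x,z)-\ln(1+sx)$ is convex in $x$.
Now, differentiating twice the identity $V(z)=\min_x(V(x)+J(x,z))$, we get
$$v_{n+1}V''(\g_{n+1})=1-
\frac{v_nv_{n+1}\big(\partial_1\partial_2J(\g_n,\g_{n+1})\big)^2}
{v_nV''(\g_n)+v_n\,\partial_1^2J(\g_n,\g_{n+1})}\,.$$
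As $n\to-\infty$, we have $v_nV''(\g_n)\to1-\lambda^{-2}$. By induction,
$v_nV''(\g_n)\geq1/2$ for all $n$. Since $W''$ is bounded near $0$, it follows that
$U''(\g_n)>0$ for large $n$. Finally, the determinant of the Hessian of $S$ at
$(\g_n,\g_{n+1})$ equals both $d_{n+1}^+U''(\g_n)$ and $d_n^-U''(\g_{n+1})$.
So $U''(\g_n)>0$ for all $n$, and $j=1$.
\end{proof}

\end{document}
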